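\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,width=160mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amssymb,amsmath,tcolorbox}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{main}[theorem]{Main Result}
\newenvironment{proof}{\par\noindent\textbf{Proof}\hspace{1em}}{\hfill$\Box$\par}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathsf{PG}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\Rad}{\mathsf{Rad}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Ver}{\mathcal{V}_2(\K,\A)}

\begin{document}
\title{Veronese representations of projective planes over\\ arbitrary quadratic alternative algebras}
\author{Claude}
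\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterise, by joins and intersections of quadrics alone, the Veronese varieties of the ring projective planes over all quadratic alternative algebras. There is no condition on the radical, the dimension or the characteristic, so that the split and non-split second rows of the Freudenthal--Tits magic square and all their degenerate analogues satisfy one set of axioms. The ground field must have at least five elements, and this bound is sharp.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
In \cite{MM}, Mazzocca and Melone recognise the Veronese surface over a finite field of odd order from the way its conics join points and meet each other, together with a bound on its tangent spaces. Replacing the conics by non-degenerate quadrics leads to the planes over composition algebras, which form the second row of the Freudenthal--Tits magic square. This was carried out in \cite{KSV} for Witt index 1, in \cite{SV17} for maximal Witt index, and in \cite{DSV} for arbitrary non-degenerate quadrics of a common dimension.

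Degenerate quadrics correspond to algebras with a radical. So far only a few such algebras have been treated, each family with its own axioms. Schillewaert and Van Maldeghem \cite{SV14} deal with the dual numbers. De Schepper and Van Maldeghem \cite{DV} deal with the Cayley--Dickson doubles $\CD(\B,0)$ of the quadratic associative division algebras $\B$, and dispense with tangent spaces. De Schepper \cite{DS} deals with the ternions, $\CD(\K\times\K,0)$ and the sextonions, using two kinds of points and two kinds of quadrics. In all these cases the radical is a principal ideal. Even among such algebras one is missing: the variety over the double $\CD(M_2(\K),0)$ of the split quaternions does not satisfy the axioms of \cite{DS}, which is noted there as an unexplained exception.

In this paper we treat all quadratic alternative algebras at once.

\subsection{The main result}
The point is to ask for joins and intersections only in general position. Informally, we prove the following.
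\begin{quote}\it
Consider a connected family of quadrics in a projective space, of any dimensions, Witt indices and vertices, whose spans meet only in points of the quadrics. Suppose that, whenever a point $p$ is opposite a quadric $Q$, it is joined to every point of $Q$, and every quadric through $p$ meets $Q$ in one point. If such a pair exists, then the family consists of the lines of the Veronese plane over a quadratic alternative algebra. Every such algebra occurs.
\end{quote}
The precise statement is \textbf{Main Result~\ref{main1}}. In \textbf{Main Result~\ref{main2}} we keep the two axioms of \cite{DV} unchanged, but allow arbitrary quadrics. Under a non-degeneracy condition they single out the composition algebras, split or not, and the algebras $\CD(\B,0)$ above. Both results need $|\K|\geq5$. Our counterexamples over $\F_3$ and $\F_4$ show that the main theorem of \cite{DV}, stated there for $|\K|>2$, needs this restriction too.

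\subsection{Motivation}
The papers above aim at a geometric description of the magic square that extends to its degenerate versions, such as the sextonionic one of \cite{LM}. For the second row, Main Result~\ref{main1} provides this description for the largest natural class of algebras. That class cannot be listed. For instance, any alternating bilinear map $U\times U\to Z$ makes $\K\oplus U\oplus Z$ a quadratic associative algebra, if $Z$ annihilates $U\oplus Z$. So every dimension occurs, and a proof cannot proceed by identifying a short list of known geometries. We construct the algebra directly from a triangle instead.

Main Result~\ref{main2} explains why the earlier approach reaches so few algebras: the requirement that \emph{any} two points be joined already excludes all the others. Restricting joins and intersections to elements in general position is familiar from the abstract ring planes of Veldkamp \cite{Ve} and Faulkner \cite{Fa}. Here no collineations and no Moufang condition are assumed.

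\subsection{Structure of the paper}
In \textbf{Section~\ref{s:ax}} we give the axioms, and in \textbf{Section~\ref{s:alg}} the algebras and their varieties. In \textbf{Section~\ref{s:main}} we state the results and discuss their hypotheses. The remaining sections contain the proofs, see Subsection~\ref{s:plan}.

\begin{tcolorbox}
Except in Section~\ref{s:small}, $\K$ is a commutative field with at least five elements. Vector spaces and algebras may have infinite dimension.
\end{tcolorbox}

\section{Tubic sets and Veronese sets}\label{s:ax}
\subsection{Definitions}
Let $V$ be a vector space over $\K$. We identify its subspaces with projective subspaces, and use the same letter for a point and for a vector representing it.

Let $q$ be a quadratic form on a subspace $\xi$, with polar form $f$. A vector $v$ is \emph{singular} if $q(v)=0$. The singular vectors in the radical of $f$ form a subspace, the \emph{vertex}. The singular points outside the vertex form the \emph{tube} of $q$. We only consider tubes containing three pairwise non-orthogonal points. The plane spanned by three such points meets the tube in a non-degenerate conic, whose points are pairwise non-orthogonal.

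\begin{defi}\em
A \emph{tubic set} $(X,\Xi)$ consists of a set $X$ of points spanning $V$ and a set $\Xi$ of subspaces, the \emph{tubic spaces}, such that $X(\xi):=X\cap\xi$ is the tube of a quadratic form $q_\xi$ on $\xi$, for each $\xi\in\Xi$. We require it to be connected: each point of $X$ lies in a tubic space, and any two tubic spaces are linked by a finite chain in which consecutive members share a point of $X$.

Two points of $X$ are \emph{far} if they are non-orthogonal points of some tube $X(\xi)$.
\end{defi}

Each point $e'$ of a tube $X(\xi)$ is non-orthogonal to some point $e$ of it. Scale $q_\xi$ so that $f_\xi(e,e')=1$ and put $W=\{e,e'\}^\perp$. Then
\begin{equation}\label{e:tube}
\xi=\K e\oplus\K e'\oplus W,\qquad q_\xi(\alpha e+\beta e'+w)=\alpha\beta-n(w),
\end{equation}
where $n$ is a non-zero quadratic form on $W$. We write $n(w,w')$ for its polar form, and call $w$ \emph{anisotropic} if $n(w)\neq0$.

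The points of the tube not orthogonal to $e'$ are the points $e+w+n(w)e'$. Two of them, with parameters $w,w'$, are non-orthogonal if and only if $w-w'$ is anisotropic. Projection from $e'$ maps them bijectively onto the points of $\xi/\K e'$ outside the hyperplane $e'^\perp/\K e'$. We refer to this as \emph{stereographic projection}. In particular, the tube spans $\xi$.

\begin{lemma}\label{l:dense}
$(i)$ The anisotropic vectors span $W$. For all $w,w'\in W$ there is $w''$ such that $w-w''$ and $w'-w''$ are anisotropic.

$(ii)$ A map from $W$ to a vector space which is polynomial of degree at most $2$ on each affine line, and vanishes on all anisotropic vectors, is zero.
\end{lemma}
\begin{proof}
Fix an anisotropic $a$. On each line $w+\K a$ all but at most two vectors are anisotropic, so at least three are. This gives $(ii)$ and the first part of $(i)$. For the second part take $w''=w+ta$, with $t\neq0$ and $n(w-w'+ta)\neq0$.
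\end{proof}

\subsection{The axioms}
A point $p\in X$ is \emph{opposite} $\eta\in\Xi$ if some tubic space through $p$ meets $\eta$ in a single point, and this point is far from $p$.

\begin{defi}\em
A tubic set is a \emph{Veronese set} if some point is opposite some tubic space, and the following hold.
\begin{itemize}
\item[(V1)] If $p$ is opposite $\eta$, then $p$ is far from every point of $X(\eta)$.
\item[(V2)] If $p$ is opposite $\eta$, then every tubic space through $p$ meets $\eta$ in exactly one point, which belongs to $X$.
\item[(V3)] For distinct $\xi,\eta\in\Xi$, the form $q_\xi$ vanishes on $\xi\cap\eta$.
\end{itemize}
\end{defi}
By (V3), two far points $x,y$ lie in a unique tubic space, since $x+y$ is non-singular. We denote it by $[x,y]$.

In this language, the axioms of \cite{DV} are the following.
\begin{itemize}
\item[(H1)] Any two points of $X$ lie in a common tubic space.
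\item[(H2$^*$)] Axiom (V3) holds, and any two tubic spaces share a point of $X$.
\end{itemize}
Finally, we call $p\in X$ \emph{remote} from $\eta\in\Xi$ if $p$ is the only point of $X$ in $\<p,\eta\>\setminus\eta$.

\section{Quadratic alternative algebras and associated Veronese representations}\label{s:alg}
\subsection{The algebras}
A \emph{quadratic alternative algebra} is a unital alternative $\K$-algebra $\A$ with a quadratic form $\sN$ such that $\sN(1)=1$ and $a^2-\sT(a)a+\sN(a)=0$ for all $a$, where $\sT(a)=\sN(a,1)$. It is well known that $a\mapsto\overline a=\sT(a)-a$ is an involutive anti-automorphism preserving $\sN$, and that
\[\sN(ab)=\sN(a)\sN(b),\qquad \overline a(ab)=\sN(a)b=(ba)\overline a;\]
see \cite{McC}. The vertex $R$ of $\sN$ is an ideal, the \emph{radical}. If $R=0$ we call $\A$ a \emph{composition algebra}. This includes the purely inseparable field extensions of exponent one in characteristic 2.

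It is convenient to hide the unit element. Throughout, $\{i,j,k\}=\{1,2,3\}$. A \emph{composition triple} consists of spaces $W_1,W_2,W_3$, each with a non-zero quadratic form $n$, and bilinear maps $W_i\times W_j\to W_k$, written $w_i\cdot w_j=w_j\cdot w_i$, such that
\begin{equation}\label{e:triple}
n(w_i\cdot w_j)=n(w_i)n(w_j),\qquad w_i\cdot(w_i\cdot w_j)=n(w_i)w_j .
\end{equation}
Three copies of $(\A,\sN)$ form such a triple, with $w_i\cdot w_j=\overline{w_iw_j}$ when $(i,j,k)$ is a cyclic permutation of $(1,2,3)$.

Linearising the first identity gives $n(w_i\cdot w_j,w_i\cdot w_j')=n(w_i)n(w_j,w_j')$. Put $w_j'=w_i\cdot w_k$. For anisotropic $w_i$, hence for all $w_i$, we get
\begin{equation}\label{e:sym}
n(w_i\cdot w_j,w_k)=n(w_j,w_i\cdot w_k).
\end{equation}
If $R_i$ denotes the vertex of $n$ on $W_i$, it follows that $W_i\cdot R_j\subseteq R_k$.

\subsection{The Veronese representation of the plane over $\A$}
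With the triple of $\A$, put
\[H=\K e_1\oplus\K e_2\oplus\K e_3\oplus W_1\oplus W_2\oplus W_3,\qquad \Rad=R_1\oplus R_2\oplus R_3 .\]
This is the space of Hermitian $3\times3$ matrices over $\A$. The usual \emph{adjoint} of $x=\sum\alpha_ie_i+\sum w_i$ is
\[x^\#=\sum_{i=1}^3\bigl(\alpha_j\alpha_k-n(w_i)\bigr)e_i+\sum_{i=1}^3\bigl(w_j\cdot w_k-\alpha_iw_i\bigr),\]
and we put $x\times y=(x+y)^\#-x^\#-y^\#$.

\begin{defi}\em
The \emph{Veronese variety} $\Ver$ is the pair $(X,\Xi)$, where $X$ is the set of points $x\in H\setminus\Rad$ with $x^\#=0$, and $\Xi$ is the set of subspaces $\xi(y):=y\times H$ with $y\in X$.
\end{defi}
The points of $X$ with $\alpha_1\neq0$ are
\begin{equation}\label{e:aff}
e_1+a+b+n(a)e_2+n(b)e_3+a\cdot b,\qquad a\in W_3,\ b\in W_2 .
\end{equation}
With $a=\overline y$ and $b=z$ this is $(1,y\overline y,z\overline z;y\overline z,z,\overline y)$, the image of $(1,y,z)$ under the Veronese map. For composition algebras and for the algebras $\CD(\B,0)$ of \cite{DV} we recover the usual varieties. For the algebras of \cite{DS} we recover the varieties defined there, without their points in $\Rad$.

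\section{Main results}\label{s:main}
\subsection{The precise statements}
\begin{main}\label{main1}
Let $|\K|\geq5$. A tubic set is a Veronese set if and only if it is projectively equivalent to $\Ver$ for some quadratic alternative $\K$-algebra $\A$.
\end{main}
In particular, all tubes of a Veronese set are projectively equivalent. If they have dimension $d<\infty$, then $d=\dim_\K\A$ and the ambient space is $\PG(3d+2,\K)$.

\begin{main}\label{main2}
Let $|\K|\geq5$. For a tubic set the following are equivalent.
\begin{itemize}
\item[$(i)$] It satisfies \emph{(H1)} and \emph{(H2$^*$)}, and some point is remote from some tubic space.
\item[$(ii)$] It is projectively equivalent to $\Ver$, where $\A$ is a composition algebra or $\A=\CD(\B,0)$ for a quadratic associative division algebra $\B$.
\end{itemize}
\end{main}

\begin{prop}\label{p:small}
Both statements fail over $\F_2$, $\F_3$ and $\F_4$. Over $\F_3$ and $\F_4$ there are counterexamples in $\PG(8,\K)$ whose tubes are cones with a point as vertex and a conic as base.
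\end{prop}

\subsection{A note on the axioms and requirements}
\textbf{Axioms (V1) and (V2).} Neither can be omitted. The Veronese variety of $\PG(3,\K)$, with its conics, violates only (V2). A normal rational cubic scroll without its directrix, with its conics, violates only (V1).

\textbf{The remote pair.} This hypothesis excludes a single tube, cones, the Segre variety $\mathcal S_{1,2}$ and the line Grassmannian of $\PG(4,\K)$. We do not classify the sets without a remote pair. In the setting of \cite{DV}, a remote pair exists once the common part of the vertices has been factored out \cite[Proposition 6.10 and Lemma 8.3]{DV}. So for quadrics and $|\K|\geq5$, Main Result~\ref{main2} contains the classification of \cite{DV}. For non-degenerate isotropic quadrics, the closest earlier result is the classification in \cite{DSVV} of parapolar spaces whose symplecta pairwise meet. The theorems of \cite{DSV} and \cite{DS} use a tangent space axiom, and are not special cases of ours.

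\subsection{Structure of the proof}\label{s:plan}
In \textbf{Section~\ref{s:model}} we check that $\Ver$ is a Veronese set. In \textbf{Section~\ref{s:basic}} we project from a tubic space, as in \cite{KSV,DV}, and find affine planes over $\K$ above which $X$ is the graph of a quadratic map. In \textbf{Section~\ref{s:rec}} these maps are assembled into an algebra, which proves Main Result~\ref{main1}. \textbf{Section~\ref{s:H}} proves Main Result~\ref{main2}, and \textbf{Section~\ref{s:small}} treats the small fields.

\section{Properties of the Veronese variety $\Ver$}\label{s:model}
Put $\xi_i=\xi(e_i)$. Since $e_i\times x=\alpha_ke_j+\alpha_je_k-w_i$, we have $\xi_i=\K e_j\oplus\K e_k\oplus W_i$.

For $c\in W_k$, the \emph{transvection} $\tau_{ij}(c)$ is the linear map of $H$ that changes only the following coordinates:
\[w_k\mapsto w_k+\alpha_ic,\qquad \alpha_j\mapsto\alpha_j+n(w_k,c)+\alpha_in(c),\qquad w_i\mapsto w_i+c\cdot w_j .\]
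It has inverse $\tau_{ij}(-c)$, fixes $\xi_i$ pointwise, and stabilises $\xi_k$ and $\Rad$. Let $G$ be the group generated by all transvections, and $G_1$ the subgroup generated by those of types $\tau_{23}$ and $\tau_{32}$.

\begin{lemma}
We have $(\tau_{ij}(c)x)^\#=\tau_{ji}(-c)(x^\#)$.
\end{lemma}
\begin{proof}
Take $(i,j,k)=(1,2,3)$. Write $x^\#=\sum\beta_le_l+\sum v_l$, and use primes for $(\tau_{12}(c)x)^\#$. Substitution gives $\beta_2'=\beta_2$, $\beta_3'=\beta_3$ and $v_1'=v_1$. By \eqref{e:triple}, the linearisation of its second identity, and \eqref{e:sym},
\begin{align*}
v_3'&=v_3+n(w_2)c-\alpha_1\alpha_3c=v_3-\beta_2c,\\
v_2'&=v_2+\alpha_1c\cdot w_1+w_3\cdot(c\cdot w_2)-n(w_3,c)w_2=v_2-c\cdot v_1,\\
\beta_1'&=\beta_1+\alpha_3n(w_3,c)-n(w_1,c\cdot w_2)+\beta_2n(c)=\beta_1-n(v_3,c)+\beta_2n(c).
\end{align*}
\end{proof}

Write $g\in G$ as a product of transvections, and obtain $g^*$ by replacing each $\tau_{ij}(c)$ by $\tau_{ji}(-c)$. Then $(gx)^\#=g^*x^\#$ and $(g^*x)^\#=gx^\#$. Hence $G$ preserves $X$, and $g\xi(y)=\xi(g^*y)$.

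\begin{lemma}
The group $G$ is transitive on $X$, and $G_1$ is transitive on $X\cap\xi_1$.
\end{lemma}
\begin{proof}
The point \eqref{e:aff} equals $\tau_{12}(a)\tau_{13}(b)e_1$. So each point with $\alpha_i\neq0$ is in the orbit of $e_i$. The points $e_i+c+n(c)e_j$ with $n(c)\neq0$ show that these orbits coincide. If all $\alpha_i$ vanish, then all $n(w_i)$ vanish. As the point is not in $\Rad$, some $n(w_k,c)$ is non-zero, and $\tau_{ij}(c)$ makes $\alpha_j$ non-zero. For points of $\xi_1$ this argument only uses $G_1$.
\end{proof}

\begin{prop}\label{p:model}
The variety $\Ver$ is a Veronese set, and $e_1$ is opposite $\xi_1$.
\end{prop}
\begin{proof}
For $x\in\xi_1$ we have $x^\#=(\alpha_2\alpha_3-n(w_1))e_1$. By transitivity, each $X\cap\xi(y)$ is the tube of a form $q$, with polar form $f$, such that
\begin{equation}\label{e:adj}
x^\#=q(x)y,\qquad x\times x'=f(x,x')y\qquad\mbox{for }x,x'\in\xi(y).
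\end{equation}
So a non-singular vector determines the tubic space containing it, which is (V3). Each transvection fixes one of the $\xi_i$, so $G$ preserves their connected component. Hence $\Ver$ is connected.

If $x\in X\cap\xi(y)$, take $x'\in X\cap\xi(y)$ far from $x$. Then \eqref{e:adj} gives $y\in\xi(x)$. Thus
\begin{equation}\label{e:pol}
x\in\xi(y)\iff y\in\xi(x)\qquad\mbox{for }x,y\in X.
\end{equation}
The tubic spaces through $e_1$ are therefore the $\xi(y)$ with $y\in X(\xi_1)$. The group $G_1$ fixes $e_1$ and $\xi_1$, and it is transitive on these spaces and on $X(\xi_1)$. Since $\xi_3\cap\xi_1$ is the point $e_2$, which is far from $e_1$, the pair $(e_1,\xi_1)$ is opposite and satisfies (V1) and (V2).

It remains to map an arbitrary opposite pair $(p,\eta)$ to $(e_1,\xi_1)$. Let $\xi\ni p$ meet $\eta$ in the single point $x$, far from $p$. By the above we may assume $\xi=\xi_3$ and $x=e_2$. After applying some $\tau_{12}(c)$ we also have $p=e_1$. By \eqref{e:pol}, $\eta=\xi(y)$ with $y=\alpha_1e_1+\alpha_3e_3+w_2$.

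Suppose $\alpha_1=0$. If $w_2=0$, then $\eta=\xi_3$. Otherwise, for anisotropic $u\in W_1$, the space $\eta$ contains the non-zero vector $y\times u=u\cdot w_2\in W_3$. Both contradict $\eta\cap\xi_3=\K e_2$. So $y=\tau_{13}(c)e_1$ for some $c$, and $\eta=\tau_{31}(-c)\xi_1$. As $\tau_{31}(-c)$ fixes $e_1$, we are done.
\end{proof}

\section{Basic properties of Veronese sets}\label{s:basic}
We work in a slightly more general setting, which will also serve for Main Result~\ref{main2}. Let $(X,\Xi)$ be a tubic set satisfying (V3).

\begin{defi}\em
An \emph{opposition} is a non-empty set $\Omega\subseteq X\times\Xi$ such that, for each $(p,\eta)\in\Omega$, the conclusions of (V1) and (V2) hold, and
\[(z,[p,x])\in\Omega\quad\mbox{whenever $x,z\in X(\eta)$ are far.}\]
\end{defi}
In a Veronese set the opposite pairs form an opposition, because $[p,x]\cap\eta=\K x$. So Main Result~\ref{main1} follows from Proposition~\ref{p:model} and the next theorem.

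\begin{theorem}\label{t:tech}
A tubic set that satisfies \emph{(V3)} and admits an opposition is projectively equivalent to some $\Ver$.
\end{theorem}

\subsection{Triangles}
Fix an opposition $\Omega$ and put $\Omega(\eta)=\{p\mid(p,\eta)\in\Omega\}$. A \emph{triangle} is a triple $e_1,e_2,e_3$ of points such that $e_2,e_3$ are far and $e_1\in\Omega([e_2,e_3])$. By the definition of an opposition, this notion is symmetric in the three points. It follows that one may \emph{slide} a vertex along a side: replacing $e_2$ by any point of $X([e_1,e_2])$ far from $e_1$ gives another triangle.

We say that $\zeta\in\Xi$ \emph{crosses} $\eta$ if it contains a point of $\Omega(\eta)$.

\begin{lemma}\label{l:cross}
$(i)$ If $\zeta$ crosses $\eta$, then $\zeta\cap\eta$ is a point $z\in X$, and $\zeta\cap\Omega(\eta)$ is the set of points of $X(\zeta)$ far from $z$. Moreover, $\eta$ crosses $\zeta$.

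$(ii)$ If $\zeta$ and $\zeta'$ cross $\eta$ in far points $e_2$ and $e_3$, then $\zeta\cap\zeta'$ is a point $e_1$, and $e_1,e_2,e_3$ is a triangle.
\end{lemma}
\begin{proof}
For $(i)$, take $p\in\zeta\cap\Omega(\eta)$ and $z'\in X(\eta)$ far from $z$, and slide $p$ along $\zeta$ in the triangle $p,z,z'$. Conversely, all points of $\Omega(\eta)$ are far from $z$. For $(ii)$, note that $e_3\in\Omega(\zeta)$. So $\zeta'$ meets $\zeta$ in a single point $e_1$, which is far from $e_3$. By $(i)$, $e_1\in\Omega(\eta)$.
\end{proof}

Given a triangle and vectors representing its vertices, we write $\xi_i=[e_j,e_k]=\K e_j\oplus\K e_k\oplus W_i$ as in \eqref{e:tube}. We write $n$ for the form on each $W_i$.

\begin{lemma}\label{l:diff}
Let $p,p'$ be vectors representing points of $\Omega(\eta)$, with $r=p'-p\in\eta\setminus\{0\}$. Then $r$ is non-singular and lies in the radical of $f_\eta$.
\end{lemma}
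\begin{proof}
Suppose not. We first find $z'\in X(\eta)$ such that $z=r+z'\in X(\eta)$. If $r$ lies in the vertex, any $z'$ will do. If $r\in X(\eta)$, take $z'=\lambda r$ with $\lambda\neq0,-1$. Otherwise $q_\eta(r)\neq0$ and $f_\eta(r,z')\neq0$ for some $z'\in X(\eta)$, and we scale $z'$ so that $q_\eta(r+z')=0$.

The vector $p+z=p'+z'$ is non-singular in $[p,z]$ and lies in $[p',z']$. By (V3) these spaces coincide. Hence $r\in[p,z]\cap\eta=\K z$. But then $p'=p+r$ is non-singular in $[p,z]$, although $p'\in X$.
\end{proof}

\begin{lemma}\label{l:indep}
For every triangle, the sum of $\K e_1,\K e_2,\K e_3,W_1,W_2,W_3$ is direct.
\end{lemma}
\begin{proof}
Suppose $\sum\alpha_ie_i+\sum w_i=0$, with not all terms zero. Since $\xi_j\cap\xi_k=\K e_i$, each $w_i$ is non-zero. For $t\neq0$ with $\lambda=1+t\alpha_1\neq0$, consider
\[p=\lambda e_1+tw_3+\lambda^{-1}t^2n(w_3)e_2\in\xi_3,\qquad p'=e_1-tw_2+t^2n(w_2)e_3\in\xi_2 .\]
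Both lie in $\Omega(\xi_1)$. The difference $p-p'$ lies in $\xi_1$. Its $W_1$-component is $-tw_1$, and its $e_3$-coordinate is $-t(\alpha_3+tn(w_2))$. By Lemma~\ref{l:diff}, it has no $e_2$- or $e_3$-component and $n(w_1)\neq0$. As there are at least two admissible values of $t$, we get $n(w_2)=0$. Interchanging the indices 1 and 2 gives $n(w_2)\neq0$, a contradiction.
\end{proof}

\subsection{Projection from a tubic space}
Fix $\eta$ with $\Omega(\eta)\neq\emptyset$, and let $\rho:V\to V/\eta$ be the projection. On a tubic space crossing $\eta$, it induces a stereographic projection.

\begin{lemma}\label{l:inj}
If $\zeta$ crosses $\eta$, $p\in\Omega(\eta)$ and $\rho(p)\in\rho(\zeta)$, then $p\in\zeta$. In particular, $\rho$ is injective on $\Omega(\eta)$.
\end{lemma}
\begin{proof}
Let $e_2=\zeta\cap\eta$, choose $e_3\in X(\eta)$ far from $e_2$, and put $\zeta'=[p,e_3]$ and $e_1=\zeta\cap\zeta'$. By Lemma~\ref{l:indep}, $\rho(\zeta)\cap\rho(\zeta')$ is the point $\rho(e_1)$. So $p=e_1$, by stereographic projection of $\zeta'$. For the last statement, apply this to a tubic space through a second point with the same image.
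\end{proof}

Now let $e_1,e_2,e_3$ be a triangle with $\xi_1=\eta$. For $a\in W_3$ and $b\in W_2$ put
\[p_a=e_1+a+n(a)e_2,\qquad p^b=e_1+b+n(b)e_3 .\]
By Lemma~\ref{l:cross}, the spaces $[p_a,e_3]$ and $[p^b,e_2]$ meet in a single point $p(a,b)\in\Omega(\eta)$. By the same lemma, every point of $\Omega(\eta)$ arises in this way.

In the next two lemmas, $a$ and $b$ are anisotropic. Let $P$ be the projective plane $\rho\<e_1,a,b\>$, let $L$ be the line $\rho\<a,b\>$, and put $S=P\cap\rho(\Omega(\eta))$. We identify points of $S$ with their preimages in $\Omega(\eta)$. The last paragraph of the next proof follows \cite[Lemma 7.2]{DV}.

\begin{lemma}\label{l:plane}
The points of $S$ are pairwise far, and $S=P\setminus L$.
\end{lemma}
\begin{proof}
Let $r,r'\in S$ be far, and let $z=[r,r']\cap\eta$. The conic through $r,r',z$, without $z$, projects onto all points but one of the line $rr'$ of $P$. By Lemma~\ref{l:inj}, the remaining point is not in $S$. So this line has exactly one point outside $S$, and its other points are pairwise far.

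By sliding, $e_1,p_a,p^b$ is a triangle contained in $S$. Let $s,s',s''$ be any triangle in $S$. By Lemma~\ref{l:inj} it is not contained in a line of $P$. We claim that for each $r\in S\setminus\{s\}$, the points $s$ and $r$ are vertices of a triangle in $S$. If $r$ lies on $ss'$ or $ss''$, one slide suffices. Otherwise, choose a line through $r$ avoiding $s$ and the two points of $ss'\cup ss''$ outside $S$. Slide $s'$ and $s''$ onto this line, and then slide one of them along it to $r$. This proves the claim. Applying it twice shows that any two points of $S$ are far.

Thus every line with two points in $S$ has exactly one point outside $S$. For the two \emph{axes} $e_1p_a$ and $e_1p^b$, these points are $\rho(a)$ and $\rho(b)$. So $L$ has at most one point in $S$. Each point $u$ off the axes lies on a line $M_u$ avoiding $e_1,\rho(a),\rho(b)$, and $M_u$ meets the axes in two points of $S$. Suppose $r\in L\cap S$, and let $u$ be the point of $e_1r$ outside $S$. Then $u$ and $M_u\cap L$ are two points of $M_u$ outside $S$, a contradiction. So $L\cap S=\emptyset$. Finally, if $u$ is off $L$ and off the axes, then $M_u\cap L$ is the only point of $M_u$ outside $S$, so $u\in S$.
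\end{proof}

\begin{lemma}\label{l:quad}
We have $p(a,b)=e_1+a+b+n(a)e_2+n(b)e_3+m$, where $m\in W_1$ and $n(m)=n(a)n(b)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:plane} there is a map $F:\K^2\to\eta$ such that the points of $S$ are represented by the vectors $e_1+xa+yb+F(x,y)$. Let $r,r'$ be two of these vectors, let $z=[r,r']\cap\eta$, and let $f$ be the polar form of $[r,r']$. Since $\rho(r'-r)\notin S$, we have $f(r'-r,z)=0$. So the points of $S$ on the line $rr'$ are
\[r+t(r'-r)+(t^2-t)\frac{f(r,r')}{f(r,z)}\,z,\qquad t\in\K .\]
Thus $F$ is a polynomial of degree 2 on each affine line, and its leading coefficient represents the point in which the corresponding tubic space meets $\eta$.

Interpolation along horizontal and vertical lines gives $F=\sum_{i,j\leq2}c_{ij}x^iy^j$. On the line $y=\lambda x$, this polynomial of degree at most 4 in $x$ agrees with a quadratic one. As $|\K|\geq5$, we get $\lambda^2c_{22}=0$ and $\lambda c_{21}+\lambda^2c_{12}=0$ for all $\lambda$. So $F$ has total degree at most 2. Its values on the axes are known, whence
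\[F(x,y)=x^2n(a)e_2+y^2n(b)e_3+xy\,m\]
for some $m\in\eta$.

The leading coefficient in the direction $(x,1)$ is $F(x,1)$, so this vector is singular for all $x$. Comparing coefficients in $q_\eta(F(x,1))=0$ gives $m\in W_1$ and $n(m)=n(a)n(b)$. The leading coefficients on the lines $x=1$ and $y=1$ are $n(b)e_3$ and $n(a)e_2$. So the point with $x=y=1$ lies in $[p_a,e_3]$ and in $[p^b,e_2]$.
\end{proof}

\section{From Veronese sets to algebras}\label{s:rec}
\subsection{The composition triple of a triangle}
\begin{prop}\label{p:triple}
For every triangle there are bilinear products making $W_1,W_2,W_3$ a composition triple, such that $\Omega(\xi_i)$ consists of the points
\[e_i+w_j+w_k+n(w_k)e_j+n(w_j)e_k+w_j\cdot w_k,\qquad w_j\in W_j,\ w_k\in W_k.\]
\end{prop}
\begin{proof}
We first treat $\eta=\xi_1$, with $a\in W_3$ and $b\in W_2$ now arbitrary. Put $\zeta_a=[p_a,e_3]$, and let $D_a$ be the image under $\rho$ of the hyperplane $e_3^\perp$ of $\zeta_a$. By Lemma~\ref{l:inj}, the points of $D_a$ are the points of $\rho(\zeta_a)$ outside $\rho(\Omega(\eta))$. Clearly $D_0=\rho(W_2)$.

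\textbf{Claim:} \emph{$D_a=\rho(W_2)$ for all $a$.}
If $a$ and $b$ are anisotropic, then $\rho(b)\in D_a$ by Lemmas~\ref{l:plane} and~\ref{l:quad}. So $D_0\subseteq D_a$ for anisotropic $a$. Applied to the triangle $p_a,e_2,e_3$, this gives $D_a\subseteq D_{a'}$ whenever $p_a$ and $p_{a'}$ are far. By symmetry we have equality, and the claim follows from Lemma~\ref{l:dense}$(i)$.

Thus $\rho[p_a,e_3]=\rho\<e_1+a,W_2\>$, and likewise $\rho[p^b,e_2]=\rho\<e_1+b,W_3\>$. By Lemma~\ref{l:indep} we can write
\[p(a,b)=e_1+a+b+h_2(a,b)e_2+h_3(a,b)e_3+\mu(a,b),\qquad\mu(a,b)\in W_1 .\]
Fix $a$. By the claim there is a linear map $\sigma$ from $W_2$ to the hyperplane $e_3^\perp$ of $\zeta_a$ with $\sigma(b)\equiv b$ modulo $\eta$. Then $p(a,b)=p_a+\sigma(b)+\kappa(b)e_3$. As this vector is singular in $\zeta_a$, the scalar $\kappa(b)$ is a fixed multiple of $q_{\zeta_a}(p_a+\sigma(b))$. Hence $\mu$ and $h_2$ are affine in $b$, and $h_3$ has degree at most 2 in $b$. The symmetric statements hold in $a$. As $\mu(a,0)=\mu(0,b)=0$, the map $\mu$ is bilinear, and we put $a\cdot b=\mu(a,b)$.

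The identities $h_2=n(a)$, $h_3=n(b)$ and $n(a\cdot b)=n(a)n(b)$ have degree at most 2 in each variable. They hold for anisotropic $a,b$ by Lemma~\ref{l:quad}, hence for all $a,b$ by Lemma~\ref{l:dense}$(ii)$. This gives the description of $\Omega(\xi_1)$. The other two products are obtained by permuting the indices.

It remains to prove the second identity of \eqref{e:triple}. If $n(a)\neq0$, then $p_a\in\Omega(\xi_2)$. So $\zeta_a$ crosses $\xi_2$ in $e_3$, and $p(a,b)\in\Omega(\xi_2)$. Apply the description of $\Omega(\xi_2)$ to the vector $n(a)^{-1}p(a,b)$. Its $W_2$-component gives $a\cdot(a\cdot b)=n(a)b$. By Lemma~\ref{l:dense}$(ii)$ this holds for all $a$. The other cases follow by symmetry.
\end{proof}

\subsection{The algebra}
Fix a triangle. After rescaling $e_2$ and $e_3$, there are $u_2\in W_2$ and $u_3\in W_3$ with $n(u_2)=n(u_3)=1$. We use Kaplansky's device \cite{Ka} for obtaining a unit element.

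\begin{lemma}\label{l:alg}
With the product $xy=(u_2\cdot x)\cdot(u_3\cdot y)$ and the norm $\sN=n$, the space $W_1$ is a quadratic alternative algebra $\A$.
\end{lemma}
\begin{proof}
By \eqref{e:triple}, the element $1:=u_2\cdot u_3$ is a unit element of norm 1. Let $L_x$ be left multiplication by $x$, and put $L'_x(y)=u_3\cdot((u_2\cdot x)\cdot y)$. Then $L_1'$ is the identity and $L'_xL_x=\sN(x)\,\mathrm{id}$. Linearising at $(x,1)$ gives $L_x'+L_x=\sT(x)\,\mathrm{id}$, so that
\[\sT(x)\,xy-x(xy)=\sN(x)y .\]
For $y=1$ this is the quadratic equation. For general $y$ it then gives $x(xy)=x^2y$. The identity $(yx)x=yx^2$ follows by interchanging $u_2$ and $u_3$.
\end{proof}

Identify the second and third copies of $\A$ in $H$ with $W_2$ and $W_3$, by means of $x\mapsto u_3\cdot\overline x$ and $x\mapsto u_2\cdot\overline x$. These maps are bijective and preserve $n$. They also respect the product $W_2\times W_3\to W_1$, because $(u_2\cdot\overline y)\cdot(u_3\cdot\overline x)=\overline y\,\overline x=\overline{xy}$. By Lemma~\ref{l:indep}, we obtain a copy $(X',\Xi')$ of $\Ver$ inside $V$.

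Let $\Omega'$ be its set of opposite pairs. The points \eqref{e:aff} lie in $\Omega'(\xi_1)$, being images of $e_1$ under elements of $G$ that fix $\xi_1$. By Proposition~\ref{p:triple}, applied to both structures, we get $\Omega'(\xi_1)=\Omega(\xi_1)$.

\subsection{Uniqueness}
Call a subspace $\eta$ \emph{shared} if it belongs to $\Xi\cap\Xi'$, its two quadratic forms are proportional, and $\Omega(\eta)=\Omega'(\eta)\neq\emptyset$. We have just seen that $\xi_1$ is shared.

\begin{lemma}\label{l:shared}
If $\eta$ is shared and $\zeta$ crosses $\eta$ in either structure, then $\zeta$ is shared.
\end{lemma}
\begin{proof}
Write $\zeta=[p,z]$ with $p\in\Omega(\eta)$ and $z\in X(\eta)$. Choose $z'\in X(\eta)$ far from $z$, and take the triangle $(e_1,e_2,e_3)=(p,z,z')$ in that structure. For $r=p(a,b)\neq p$, the points of $\Omega(\eta)$ in $\<p,r,\eta\>$ are the $p(ta,tb)$. They span the plane
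\[\<\,p,\ a+b,\ n(a)z+n(b)z'+a\cdot b\,\>.\]
This plane contains $z$ if and only if $n(a)\neq0$, $n(b)=0$ and $a\cdot b=0$. By \eqref{e:triple}, this means that $a$ is anisotropic and $b=0$. The planes containing $z$ obtained in this way span $\zeta$. So $[p,z]$ is determined by $\eta$, $\Omega(\eta)$, $p$ and $z$, and it is the same in both structures.

Let $q'$ be the form on $\zeta$ in the other structure, scaled so that $f'(p,z)=1$. It vanishes on $z$ and on $\zeta\cap\Omega(\eta)$. So for all $t\in\K$ and $a\in W_3$,
\[0=q'(p+ta+t^2n(a)z)=tf'(p,a)+t^2\bigl(q'(a)+n(a)\bigr)+t^3n(a)f'(a,z).\]
Hence $f'(p,a)=0$ and $q'(a)=-n(a)$. Also $f'(a,z)=0$ for anisotropic $a$, and so for all $a$. Thus the two forms agree.

The same applies to $[p,z']$. So the triangle has the same sides and forms in both structures. The product $W_2\times W_3\to W_1$ can be read off from $\Omega(\eta)$. It determines the other two products. Indeed, for anisotropic $w_3$, multiplication by $w_3$ from $W_1$ to $W_2$ is $n(w_3)$ times the inverse of multiplication by $w_3$ from $W_2$ to $W_1$, and likewise for $w_2$. Proposition~\ref{p:triple} now gives $\Omega(\zeta)=\Omega'(\zeta)$.
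\end{proof}

Let $\eta$ be shared, let $x\in X(\eta)$, and let $\theta$ be a tubic space through $x$ in either structure. Choose a triangle $p,x,x'$ with $[x,x']=\eta$. Then $[p,x']$ crosses $\eta$, and $\theta$ crosses $[p,x']$. By Lemma~\ref{l:shared}, $\theta$ is shared. Both structures are connected, so all their tubic spaces are shared, and $(X,\Xi)=(X',\Xi')$.

This proves Theorem~\ref{t:tech} and Main Result~\ref{main1}.

\section{The case in which any two points are joined}\label{s:H}
Let $(X,\Xi)$ satisfy (H1) and (H2$^*$). We show that the remote pairs form an opposition if there are any.

\subsection{Singular lines}
A \emph{singular line} is a line joining two points of $X$ that are not far. It lies in a tubic space, where it is totally singular, so at most one of its points is outside $X$. Two distinct points of a singular line are called \emph{collinear}. Part $(ii)$ of the next lemma is the quadrangle argument of \cite{SV14,SV17}.

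\begin{lemma}\label{l:sing}
$(i)$ A line that joins two points of $X\setminus\eta$ and meets $\eta$ is singular, and it meets $\eta$ in a singular point of $q_\eta$. Hence $p\in X\setminus\eta$ is remote from $\eta$ if and only if it is collinear to no point of $\eta$.

$(ii)$ A point $w$ collinear to two far points $x,y$ lies in $[x,y]$.

$(iii)$ If $x\in X$ is not on the singular line $\ell$ but is collinear to two of its points, then it is collinear to all points of $\ell\cap X$.
\end{lemma}
\begin{proof}
For $(i)$, apply (V3) to $\eta$ and a tubic space containing the line.

For $(ii)$, choose $t\neq0$ such that $x+tw$ and $y-tw$ lie in $X$. A tubic space through these two points contains $x+y$. So it equals $[x,y]$, which therefore contains $w$.

For $(iii)$, suppose $y\in\ell\cap X$ is far from $x$. By $(ii)$ the two given points lie in $[x,y]$, where they are orthogonal to $x$. Then so is $y$, a contradiction.
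\end{proof}

In the next two lemmas, $\theta$ and $\eta$ are tubic spaces meeting in a single point $u$. We write $\theta^\circ$ and $\eta^\circ$ for the sets of points of their tubes that are far from $u$.

\begin{lemma}\label{l:uniq}
If $y\in\theta^\circ$ is collinear to $z\in\eta$, then $z\in\eta^\circ$. If $y$ is also collinear to $z'\in\eta$ and $f_\eta(u,z)=f_\eta(u,z')$, then $z-z'$ lies in the vertex of $\eta$.
\end{lemma}
\begin{proof}
The point $z$ is singular in $\eta$, and differs from $u$. If it were orthogonal to $u$, it would be collinear to both $u$ and $y$, and so lie in $\theta\cap\eta$. Hence $z\in\eta^\circ$.

Suppose $z\neq z'$. These points are not far, as $y\notin\eta$. So $z-z'$ is a point of the singular line $zz'$, and it is orthogonal to $u$. By the first part and Lemma~\ref{l:sing}$(iii)$ it is not in $X$. So it lies in the vertex.
\end{proof}

\begin{lemma}\label{l:key}
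If one point of $\theta^\circ$ is remote from $\eta$, then all points of $\theta^\circ$ are.
\end{lemma}
\begin{proof}
Suppose not. By Lemma~\ref{l:dense}$(i)$ there are far points $p,y\in\theta^\circ$ such that $p$ is remote from $\eta$, while $y$ is collinear to some $z\in\eta^\circ$. Choose the representing vectors so that the conic through $u,y,p$ is parametrised by $c(t)=u+tw+t^2p$, with $c(1)=y$. Fix $s\neq0,1$ and put $p'=c(s)$.

Take $\kappa\neq0$ such that $y_1=y+\kappa z\in X$. As $y_1\notin\theta$, Lemma~\ref{l:sing}$(ii)$ shows that $y_1$ is far from $p'$. Put $\theta_1=[y_1,p']$, with polar form $f_1$. By (H2$^*$) there is a point $u_1\in\theta_1\cap X(\eta)$. The plane $\pi=\<y_1,p',u_1\>$ meets $\eta$ in $u_1$ only. It has a basis $u_1,w_1,p_1$ with $w_1\equiv w$ and $p_1\equiv p$ modulo $\eta$.

\textbf{Claim:} \emph{$f_1(p_1,u_1)=0$ and $f_1(w_1,u_1)\neq0$.}
If $f_1(p_1,u_1)\neq0$, then some vector $p_1+\lambda u_1$ represents a point of $X$. This point is $p$, by remoteness. Then $\theta_1=[p,p']=\theta$, contradicting $y_1\notin\theta$.

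If also $f_1(w_1,u_1)=0$, then $u_1$ is collinear to $y_1$ and to $p'$. Since $y_1\notin\eta$, the point $u_1$ is not far from $z$. So $u_1$ is collinear to $y$, either because $u_1=z$ or by Lemma~\ref{l:sing}$(iii)$. Hence $u_1\in[y,p']=\theta$ and $u_1=u$. But $u$ is far from $p'$. The claim is proved.

By the claim, for each $t\in\K$ there is a unique singular vector $d(t)=w_1+tp_1+k(t)u_1$ in $\pi$. It represents a point of $X$, and $k$ is a polynomial of degree at most 2. Uniqueness gives $d(1)=y_1$ and $s\,d(s)=p'$. So the polynomial $c(t)-t\,d(t)$, which takes its values in $\eta$, factors as
\[c(t)-t\,d(t)=(1-t/s)\,Z_\kappa(t).\]
Here $Z_\kappa$ has degree at most 2, its coefficient of $t^2$ lies in $\K u_1$, and
\[Z_\kappa(0)=u,\qquad Z_\kappa(1)=-\kappa(1-1/s)^{-1}z .\]
By Lemma~\ref{l:sing}$(i)$, for $t\neq0,s$ the vector $Z_\kappa(t)$ is either zero, or singular and collinear to $c(t)\in\theta^\circ$. Thus the polynomial $q_\eta(Z_\kappa(t))$, of degree at most 3, vanishes for all $t\neq s$, and so identically. Its linear term shows that $f_\eta(u,Z_\kappa(t))$ has no linear term. Evaluating at $t=1$ gives
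\[f_\eta(u,Z_\kappa(t))=\gamma\kappa t^2,\]
where $\gamma\neq0$ does not depend on $\kappa$.

Now take two admissible values $\kappa\neq\kappa'$. By Lemma~\ref{l:uniq}, the vector $\kappa^{-1}Z_\kappa(t)-\kappa'^{-1}Z_{\kappa'}(t)$ lies in the vertex of $\eta$ for all $t\neq0,s$. These are at least three values, so the same holds for $t=0$. Then $u$ lies in the vertex of $\eta$, a contradiction.
\end{proof}

\begin{prop}\label{p:remote}
The set of remote pairs, if non-empty, is an opposition.
\end{prop}
\begin{proof}
Let $p$ be remote from $\eta$. By Lemma~\ref{l:sing}$(i)$, it is far from every point of $X(\eta)$. Each tubic space $\theta$ through $p$ contains a point of $X(\eta)$. If $\theta\cap\eta$ contained a line, then some point of that line would be orthogonal to $p$ in $\theta$, and hence collinear to $p$. So the conclusions of (V1) and (V2) hold.

Let $x,z\in X(\eta)$ be far and put $\theta=[p,x]$. If $z$ were collinear to a point of $\theta$, this point would lie in $\theta^\circ$ by Lemma~\ref{l:uniq}. This contradicts Lemma~\ref{l:key}. So $z$ is remote from $\theta$.
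\end{proof}

\subsection{The algebras that occur}
Assume $(i)$ of Main Result~\ref{main2}. By Proposition~\ref{p:remote} and Theorem~\ref{t:tech}, the set is $\Ver$ for some $\A$. Suppose that the radical $R$ is non-zero.

By (H1) and \eqref{e:adj}, the cross product of two points of $X$ is zero or lies in $X$. For the point $p$ given by \eqref{e:aff} we have
\[e_1\times p=n(b)e_2+n(a)e_3-a\cdot b .\]
If $n(a)=0$ and $b\in R_2$, this vector lies in $\Rad$, so $a\cdot b=0$. If $W_3$ had a singular vector outside $R_3$, it would be spanned by singular vectors. Then $W_3\cdot R_2=0$, contradicting \eqref{e:triple}. So $\sN$ vanishes only on $R$, the quotient $\A/R$ is a division algebra, and $R^2=0$.

Next take non-zero $a\in R_3$ and $b\in R_2$. By (H1), the point $p=e_1+a+b$ lies in $[e_1,z]$ for some $z=\alpha_2e_2+\alpha_3e_3+c\in X(\xi_1)$. By \eqref{e:adj}, $p\times z$ is a multiple of $e_1\times z\in\xi_1$. Its components in $W_2$ and $W_3$ therefore vanish:
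\[c\cdot a=\alpha_2b,\qquad c\cdot b=\alpha_3a .\]
If $\alpha_2=0$, then $n(c)=0$, so $c\in R_1$ and $\alpha_3a=c\cdot b=0$. This puts $z$ in $\Rad$, which is impossible. Hence $b\in W_1\cdot a$, and $R$ is a principal ideal.

By \cite[Facts 3.3 and 3.6]{DV}, a quadratic alternative algebra whose radical is a non-zero principal ideal, with a division algebra $\B$ as quotient, is isomorphic to $\CD(\B,0)$, and $\B$ is associative. This proves $(ii)$.

Conversely, the varieties in $(ii)$ are known to satisfy (H1); see \cite{KSV,SV17} and \cite[Proposition 5.4]{DV}. By \eqref{e:pol}, (H1) implies that any two tubic spaces share a point of $X$. By \eqref{e:aff}, the point $e_1$ is remote from $\xi_1$. This finishes the proof of Main Result~\ref{main2}.

\section{The fields with at most four elements}\label{s:small}
We prove Proposition~\ref{p:small}. Over $\F_2$ a counterexample appears in \cite[Main Result 4.3]{DV}: take a basis of $\PG(6,2)$ and give it the structure of a Fano plane. It spans a vector space of dimension 7, which is not a multiple of 3.

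Now let $|\K|\in\{3,4\}$. We deform the description of the plane over the dual numbers given in \cite[Corollary 4.2]{DV}. Put $U=\K^3$. For a subspace $L\subseteq U$, let $S(L)$ be the span of the tensors $v\otimes v$ with $v\in L$. Linear maps on $S(L)$ correspond to quadratic maps on $L$.

Let $g:U\to\K$ be a function whose restriction to every 2-dimensional subspace is a cubic form. In $V=S(U)\oplus U^*$, consider the point set
\[X_g=\{(v\otimes v,\varphi)\mid v\neq0,\ \varphi(v)=g(v)\}.\]
For each 2-dimensional subspace $L$ and each quadratic map $\psi:L\to L^*$ with $\psi(v)(v)=g(v)$ for all $v\in L$, put
\[\xi_{L,\psi}=\{(s,\varphi)\mid s\in S(L),\ \varphi|_L=\psi(s)\}.\]
This subspace meets $X_g$ in a tube whose base is a conic and whose vertex is the annihilator of $L$. Such a map $\psi$ exists, because $g|_L$ is a cubic form. Fix a non-zero alternating form $\omega$ on $L$. A binary cubic form over $\K$ is determined by its values, so the other choices of $\psi$ are obtained by adding $v\mapsto\ell(v)\,\omega(v,\cdot)$, with $\ell\in L^*$.

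\textbf{Axiom (H1).} Two points over independent vectors $v,v'$ lie in $\xi_{L,\psi}$ for $L=\<v,v'\>$ and a suitable choice of $\ell(v)$ and $\ell(v')$. For two points $(v\otimes v,\varphi)$ and $(v\otimes v,\varphi')$, take $L=\ker(\varphi-\varphi')$ and choose $\ell(v)$ suitably.

\textbf{Axiom (H2$^*$).} If $L\cap L'=\K v$, then $S(L)\cap S(L')=\K\,v\otimes v$. The functionals $\psi(v)$ and $\psi'(v)$ agree on $v$, so they have a unique common extension to $U$. Hence $\xi_{L,\psi}\cap\xi_{L',\psi'}$ is a single point of $X_g$. If $L=L'$ and $\psi,\psi'$ differ by $\ell\neq0$, then the kernel of $\psi-\psi'$ on $S(L)$ is spanned by $v\otimes v$, where $\ell(v)=0$. The intersection is then a common generator of the two cones.

It follows that a point over $v$ is opposite $\xi_{L,\psi}$ if and only if $v\notin L$. In that case it is also remote from $\xi_{L,\psi}$, and the conclusions of (V1) and (V2) hold. So $X_g$ is a Veronese set satisfying $(i)$ of Main Result~\ref{main2}.

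Suppose $X_g$ is equivalent to some $\Ver$. Then $\A=\K\oplus R$ is the algebra of dual numbers. In that variety the vertices span $\Rad$. The matrices over $\K$ form a complement of $\Rad$ which contains a point of $X$ in each subspace $\<x,\Rad\>$, $x\in X$. For $X_g$ the vertices span $U^*$, and such a complement is the graph of a quadratic map $\psi:U\to U^*$ with $\psi(v)(v)=g(v)$ for all $v$. So $g$ is a cubic form on $U$. A non-zero cubic form vanishes on at most three lines of $\PG(2,\K)$, as it is divisible by the equation of each such line. The following two functions therefore give the required counterexamples.
\begin{itemize}
\item Over $\F_3$, fix $v_0\neq0$, put $g(\pm v_0)=\pm1$, and let $g$ vanish elsewhere. On a line through $v_0=(1,0)$ it is the form $x(x^2-y^2)$. It vanishes on the other nine lines.
\item Over $\F_4$, let $g$ be the characteristic function of a hyperoval. On a line meeting the hyperoval in $(1,0)$ and $(0,1)$ it is the form $x^3+y^3$. It vanishes on the six external lines.
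\end{itemize}
This proves Proposition~\ref{p:small}.

These two examples are Hjelmslevean Veronese sets of type $(1,0)$ in the sense of \cite{DV}, so \cite[Main Result 4.1]{DV} does not hold over $\F_3$ and $\F_4$. The gap is in \cite[Lemma 8.12]{DV}, where a property of tangent spaces, established for one vertex at a time, is extended to their span. Our proofs do not use that lemma.

\end{document}
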